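# Fixed points without exact colimits; or, a question of Isbell and Mitchell

Claude

*Autonomous unpublished manuscript*

**Abstract.** If colimits of abelian groups over a small category $C$ are exact, then every endomorphism of a connected functor $C\to\mathsf{Set}$ has a fixed point. Isbell and Mitchell proved this in 1976 and left the converse open. We show that the converse fails. The category of finite Boolean algebras with an arbitrary linear order has the fixed point property, and its colimits even preserve all weak equivalences of simplicial sets, yet they are exact in no nonzero cocomplete abelian category. We characterize the fixed point property by simple connectivity of categories of elements, and show that connected categories with this property realize precisely the simply connected homotopy types. In the positive direction, we extend Isbell's theorem on finite ordinals to all Ramsey categories. For categories with a finite Ramsey expansion, we characterize exactness by invariant measures with values in prime fields. Two appendices contain the combinatorial verifications for the examples.

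## 1. Introduction

In his work on the homology of small categories [Obe68], Ulrich Oberst asked for which $C$ the functor $\operatorname{colim}:\mathsf{Ab}^C\to\mathsf{Ab}$ is exact. We say that such a category *has exact colimits*. Filtered categories do, and Oberst conjectured that their disjoint unions are the only examples. John Isbell [Isb74] refuted this with the category $\Delta_{\mathrm{inj}}$ of finite ordinals and increasing injections.

At about the same time, Jiří Adámek and Jan Reiterman [AR75] studied a condition involving no abelian groups. A category has the *fixed point property* if every natural endomorphism of a connected set-valued functor on it fixes some element. They characterized these categories and observed that their condition appeared to be the one governing exactness. Isbell and Barry Mitchell [IM76] proved that exactness implies the fixed point property. They expected the converse to fail, but had no example. We know of no later resolution of their question.

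We answer it by studying the classifying spaces of categories of elements. For $1\le n\le\infty$, say that $C$ satisfies $(H_n)$ if the category of elements of every connected functor $C\to\mathsf{Set}$ is $n$-connected. We shall see that the fixed point property is exactly $(H_1)$, whereas exactness implies $(H_\infty)$. Our main example shows that even $(H_\infty)$ does not imply exactness. Altogether we establish
$$\text{filtered}\Rightarrow\text{Ramsey}\Rightarrow\text{exact colimits}\Rightarrow(H_\infty)\Rightarrow\cdots\Rightarrow(H_2)\Rightarrow(H_1)\Leftrightarrow\text{fixed point property},$$
and show that none of the one-way implications can be reversed.

### Historical background

Isbell first verified Oberst's conjecture for monoids [Isb68]. With Mitchell, he then showed that $C$ has exact colimits if and only if its *affinization* has filtered components [IM73, IM76]. The arrows of the affinization are the integer combinations of parallel arrows of $C$ whose coefficients sum to one. When $C$ has finitely many objects, both exactness and the fixed point property are equivalent to $C$ itself having filtered components [IM76]. A separating example therefore needs infinitely many objects. For sets in place of abelian groups, the colimit functor preserves finite limits only when $C$ is filtered [AR76].

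### Motivation from homotopy theory

Exactness says that colimits of chain complexes preserve quasi-isomorphisms. Condition $(H_\infty)$ turns out to say that colimits of simplicial sets preserve weak equivalences. Our results compare these two statements completely: the first implies the second, and the second does not imply the first over any nonzero ring.

### Related work

Hadek [Had25] characterized confluent Ramsey categories with finite hom-sets by a form of Kőnig's lemma. Moore [Moo13] characterized amenability by a Ramsey condition on convex combinations, which resembles the Isbell–Mitchell condition on integer combinations. Our Theorem 6.2 is close in spirit to both. The measures of Section 6.1 are analogues, over arbitrary commutative rings, of the consistent random expansions of Angel, Kechris, and Lyons [AKL14].

Section 4 adapts two familiar tools. One is the theory of least supports, related to weak elimination of imaginaries; see [BKL14]. The other is a one-variable version of the functorial amalgamation considered by Rosendal [Ros21]. We prove what we need about both.

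### Contents of the paper

Section 2 recalls the background. In Section 3 we identify the fixed point property with $(H_1)$ (Theorem 3.2) and interpret $(H_\infty)$. Section 4 gives a method for computing the homology of all categories of elements over a class of finite ordered structures.

The main theorem (Theorem 5.3) applies this method to Boolean algebras. A second application realizes every simply connected homotopy type and separates the conditions $(H_n)$ (Theorem 5.6). Section 6 proves that Ramsey categories have exact colimits (Theorem 6.2), gives the criterion by measures (Theorem 6.5), and uses it to find a category with exact colimits that is not Ramsey. Appendices A and B verify one combinatorial hypothesis for the examples of Section 5.

## 2. Background: categories of elements and their homology

Index categories are small. We tacitly replace an essentially small category by a small equivalent one. Composition is written from right to left, and for a functor $X$ we abbreviate $X(f)(x)$ to $fx$. The classifying space of a category $C$ is $BC=|NC|$, and topological adjectives applied to $C$ refer to $BC$.

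**Definition 2.1 (Category of elements).** For $X:C\to\mathsf{Set}$, the **category of elements** $\int X$ has objects $(c,x)$ with $x\in Xc$, and an arrow $(c,x)\to(d,fx)$ for each $f:c\to d$. The functor $X$ is **connected**, or indecomposable, if $\int X$ is nonempty and connected. Equivalently, $\operatorname{colim}X$ is a point.

We use three standard facts.

1. Taking elements is an equivalence between functors $C\to\mathsf{Set}$ and discrete opfibrations over $C$. Discrete opfibrations are closed under composition.
2. For a category $E$, taking $B\int(-)$ is an equivalence between functors $E\to\mathsf{Set}$ that invert every arrow and covering spaces of $BE$ [Qui73, §1].
3. For any ring $R$, the left derived functors of the colimit of $M:C\to\mathsf{Mod}_R$ are the homology groups $H_n(C;M)$ of the usual complex with terms $\bigoplus_{c_0\to\cdots\to c_n}Mc_0$ [GZ67, Appendix II].

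By (1) and (2), every covering space of $B\int X$ has the form $B\int Y$ for a functor $Y:C\to\mathsf{Set}$, and its deck transformations come from natural automorphisms of $Y$.

By (3), colimits of $R$-modules over $C$ are exact if and only if $H_n(C;M)=0$ for all such $M$ and all $n>0$. Comparing complexes also gives
$$H_n(C;\mathbb ZX)\cong H_n\big(B{\textstyle\int}X;\mathbb Z\big),\tag{2.1}$$
where $\mathbb ZX$ is the pointwise free abelian group on $X$.

**Definition 2.2 (Amalgamation).** A category has **amalgamation** if every pair of arrows with a common domain can be completed to a commutative square. For a functor $X$ and $x,y\in Xc$, we write $x\approx y$ if $kx=ky$ for some arrow $k$ out of $c$.

**Lemma 2.3 (Consequences of amalgamation).** *Suppose that $C$ has amalgamation, and let $X:C\to\mathsf{Set}$.*

1. *If $X$ is connected, then any two elements $x,y$ have a common image $fx=gy$. In particular, every nonempty subfunctor of $X$ is connected.*
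2. *The relation $\approx$ is an equivalence relation on each $Xc$. For any $h:c\to d$, we have $x\approx y$ if and only if $hx\approx hy$.*

*Proof.* Having a common image is a reflexive and symmetric relation that holds between $x$ and $fx$. It is transitive: if $fx=gy$ and $f'y=g'z$, amalgamate $g$ and $f'$. This proves (1).

If $kx=ky$, then amalgamating $h$ and $k$ shows that $hx\approx hy$. The converse is immediate. If moreover $y\approx z$, then $kx=ky\approx kz$, so $x\approx z$. ∎

## 3. The fixed point property

We first locate the fixed point property and exactness among the conditions $(H_n)$.

**Lemma 3.1 (Free actions).** *Let a group $\Gamma$ act on a functor $Y:C\to\mathsf{Set}$, freely on each set $Yc$. If $Y$ is connected and $C$ satisfies $(H_1)$, then $\Gamma$ is trivial.*

*Proof.* An equivariant map between free orbits is a bijection. Hence $B\int Y\to B\int(Y/\Gamma)$ is a covering with $|\Gamma|$ sheets. Its total space is connected and its base is simply connected. ∎

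**Theorem 3.2 (Fixed points and fundamental groups).** *For a small category $C$, the following are equivalent.*

1. *$C$ has the fixed point property.*
2. *$C$ satisfies $(H_1)$.*
3. *$H_1(B\int X;\mathbb Z)=0$ for every connected $X:C\to\mathsf{Set}$.*

*Proof.* Suppose that $X$ is connected and $\pi_1(B\int X)$ is nontrivial. The universal cover gives a connected functor on $C$ with a nontrivial deck transformation, which fixes no element. Thus (1) fails. The cover belonging to a nontrivial cyclic subgroup has nonzero first homology, so (3) fails too. Therefore each of (1) and (3) implies (2), and clearly (2) implies (3).

Assume (2). We first show that $C$ has amalgamation. If two arrows out of $a$ have no amalgam, they generate disjoint subfunctors $U,V\subseteq C(a,-)$. Form a quotient of $C(a,-)\times\mathbb Z/4$ by identifying
$$(u,0)\sim(u,1),\qquad(v,1)\sim(v,2),\qquad(u,2)\sim(u,3),\qquad(v,3)\sim(v,0)$$
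for all elements $u$ of $U$ and $v$ of $V$. This quotient is connected, and translation by $2$ is a free involution on it. That contradicts Lemma 3.1.

Now let $t$ be an endomorphism of a connected functor $X$. Suppose that no positive power of $t$ has a fixed point. The colimit $Y$ of $X\xrightarrow{t}X\xrightarrow{t}\cdots$ is connected, and $t$ induces an automorphism of $Y$. A point of $Y$ fixed by $t^k$, with $k>0$, would give an equation $t^{k+j}x=t^jx$ in $X$. So $\mathbb Z$ acts freely on $Y$, again contradicting Lemma 3.1.

There is therefore a least $d>0$ such that $t^d$ has a fixed point. The fixed points of $t^d$ form a nonempty subfunctor, which is connected by Lemma 2.3. By minimality of $d$, the group $\mathbb Z/d$ acts freely on it. Hence $d=1$. ∎

This sharpens the implication proved by Isbell and Mitchell.

**Corollary 3.3 (Exactness gives contractibility).** *A category with exact colimits satisfies $(H_\infty)$.*

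*Proof.* By (2.1), the space $B\int X$ is acyclic for every connected $X$. All these spaces are then simply connected by Theorem 3.2, and so contractible by the theorems of Hurewicz and Whitehead. ∎

**Proposition 3.4 (Colimits of simplicial sets).** *A category $C$ satisfies $(H_\infty)$ if and only if $\operatorname{colim}:\mathsf{sSet}^C\to\mathsf{sSet}$ sends pointwise weak equivalences to weak equivalences.*

*Proof.* A levelwise weak equivalence of bisimplicial sets induces a weak equivalence of diagonals [GJ99, Chapter IV]. For $Y:C\to\mathsf{sSet}$, let $hY$ be the diagonal of
$$(n,k)\longmapsto\coprod_{c_0\to\cdots\to c_n}(Yc_0)_k.$$
Fixing $n$ shows that $h$ preserves pointwise weak equivalences. Fixing $k$ gives $N\int Y_k$. Under $(H_\infty)$, its map to the discrete set $\operatorname{colim}Y_k$ is a weak equivalence. Thus $hY\to\operatorname{colim}Y$ is a natural weak equivalence, which proves one direction.

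Conversely, let $p:\int X\to C$ be the projection. The natural map $N(p\downarrow c)\to Xc$ is a weak equivalence, since its fibre over $x$ is the nerve of a category with terminal object $(c,x,1_c)$. Its colimit over $c$ is $N\int X\to\operatorname{colim}X$. If this is a weak equivalence and $X$ is connected, then $\int X$ is contractible. ∎

## 4. Elements of functors on ordered structures

The conditions $(H_n)$ quantify over all connected functors. To check them, we shall compare each such functor with a representable one, and show that the difference has no homology.

**Definition 4.1 (Natural amalgams and transient functors).** A category $C$ has **natural amalgams** if, for every arrow $b\to d$, there is an endofunctor $J$ of the coslice $b/C$ with natural transformations
$$1\longrightarrow J\longleftarrow\mathrm{const}_d.$$
A functor $T:C\to\mathsf{Ab}$ is **transient** if each element of each $Tc$ is sent to zero by some arrow out of $c$.

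Natural amalgams imply amalgamation. Under amalgamation, finitely many elements of $Tc$ that are each killed by some arrow are all killed by a single arrow. So transience can be checked on generators of the groups $Tc$, and it passes to direct sums, subfunctors, and quotients.

**Proposition 4.2 (Transient functors have no homology).** *If $C$ has natural amalgams and $T$ is transient, then $H_n(C;T)=0$ for all $n\ge0$. Consequently, a map of functors with transient kernel and cokernel induces an isomorphism on homology.*

*Proof.* Let $U\subseteq C(b,-)$ be a nonempty subfunctor. Then $\int U$ is a full subcategory of $b/C$ containing the target of every arrow whose source it contains. Choose an object $b\to d$ of $\int U$. The corresponding $J$ restricts to $\int U$, and the two natural transformations contract $B\int U$. The same applies to $C(b,-)$ itself. By (2.1), the functor
$$Q_U=\mathbb ZC(b,-)/\mathbb ZU$$
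therefore has zero homology in all degrees. It is transient, because every arrow out of $b$ can be amalgamated with one in $U$.

For $t\in Tb$, the arrows killing $t$ form a nonempty subfunctor $U$, and $t$ lies in the image of a map $Q_U\to T$. So there is an exact sequence $0\to T'\to Q\to T\to0$ in which $Q$ is a direct sum of functors $Q_U$. It follows that $T'$ is transient, that $H_0(C;T)=0$, and that $H_{n+1}(C;T)\cong H_n(C;T')$. Induction on $n$ proves the first claim. The second follows from the long exact sequences. ∎

### 4.1. Least supports

**Definition 4.3 (Ordered classes and zigzags).** An **ordered class** $D$ is a class of finite first-order structures, closed under isomorphisms and substructures, in each of which a distinguished relation $<$ is a linear order. Empty substructures are included when the signature has no constants. We regard $D$ as a category whose arrows are the embeddings.

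We say that $D$ **has zigzags** if the following holds. Let $a,a'$ be substructures of $b$, and let $f,g:b\to c$ agree on $a\cap a'$. Then there are arrows $h:c\to d$ and $f_0,\dots,f_N:b\to d$ such that $f_0=hf$, $f_N=hg$, and each pair $f_i,f_{i+1}$ agrees on $a$ or on $a'$.

**Proposition 4.4 (Comparison with a representable).** *Let $D$ be an ordered class with amalgamation and zigzags. For every connected $X:D\to\mathsf{Set}$, there are an object $a$ and a natural map $\sigma:X\to D(a,-)$ such that $\mathbb Z\sigma$ has transient kernel and cokernel.*

*Proof.* Say that a substructure $e\subseteq b$ *supports* $x\in Xb$ if $fx\approx gx$ whenever $f,g:b\to c$ agree on $e$. The whole of $b$ supports $x$. By zigzags and Lemma 2.3, the intersection of two supports is a support. Thus $x$ has a least support $s(x)$.

We claim that $s(hx)=h(s(x))$ for every $h:b\to b'$. Certainly $h(s(x))$ supports $hx$, so $s(hx)=h(e)$ for some substructure $e\subseteq s(x)$. Let $f,g:b\to c$ agree on $e$. Amalgamating twice gives $k:c\to d$ and $f',g':b'\to d$ with $f'h=kf$ and $g'h=kg$. Then $f'$ and $g'$ agree on $h(e)$, whence
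$$kfx=f'hx\approx g'hx=kgx.$$
So $fx\approx gx$. Thus $e$ supports $x$, and the claim follows.

Since $X$ is connected, all the structures $s(x)$ are isomorphic to one structure $a$. The isomorphisms are unique, because finite linear orders are rigid. Let $\sigma(x):a\to b$ be the embedding with image $s(x)$. By the claim, $\sigma$ is natural.

Suppose that $x,y\in Xc$ satisfy $\sigma(x)=\sigma(y)$. Choose $f,g$ with $fx=gy$. Then $f\sigma(x)=g\sigma(y)=g\sigma(x)$, so $f$ and $g$ agree on $s(x)$. Hence $gx\approx fx=gy$, and so $x\approx y$. The differences $x-y$ of such pairs generate the kernel of $\mathbb Z\sigma$, which is therefore transient.

Finally, let $u:a\to c$ be any arrow and $x$ any element of $X$. Amalgamation gives $k,k'$ with $ku=k'\sigma(x)=\sigma(k'x)$. So the cokernel is transient too. ∎

## 5. Fixed points without exact colimits

Both examples in this section use the following way to amalgamate finite linear orders $c$ and $d$ with common suborder $b=c\cap d$. The **standard merge** orders $c\cup d$ by placing the elements of $c$ before those of $d$ within each gap of $b$, including the two unbounded gaps. For fixed $b\subseteq d$, it is functorial in $c$.

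**Construction 5.1 (Ordered Boolean algebras).** Let $\mathcal B$ be the ordered class of finite Boolean algebras equipped with a linear order $<$ on their elements such that $0<1$. No other compatibility is required. We write $\subseteq$ for the Boolean order and $\operatorname{At}c$ for the set of atoms of $c$.

The category $\mathcal B$ has finite hom-sets and a countable skeleton. It is connected, since $\{0,1\}$ is initial.

**Lemma 5.2 (Amalgams and zigzags of Boolean algebras).** *The class $\mathcal B$ has natural amalgams and zigzags.*

*Proof.* Zigzags are constructed in Appendix A. For natural amalgams, fix $b\subseteq d$. For $y\in\operatorname{At}d$, let $\bar y$ be the atom of $b$ containing $y$. Given $b\subseteq c$, put
$$Jc=\prod_{y\in\operatorname{At}d}\{u\in c:u\subseteq\bar y\}.$$
Embed $c$ in this Boolean algebra by $u\mapsto(u\wedge\bar y)_y$. Embed $d$ by sending $v$ to the tuple with entry $\bar y$ when $y\subseteq v$, and entry $0$ otherwise. The two embeddings agree on $b$.

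A tuple $(u_y)$ lies in $c$ exactly when $u_y$ depends only on $\bar y$. It lies in $d$ exactly when every $u_y$ is $0$ or $\bar y$. Hence $c\cap d=b$. An embedding $c\to c'$ under $b$ acts coordinatewise, and preserves and reflects both conditions.

Order $Jc$ by listing $c\cup d$ first, in the standard merge. Then list the remaining tuples lexicographically, using the linear orders of $\operatorname{At}d$ and of $c$. The coordinatewise maps preserve this order, so $J$ is a functor with the required natural transformations. ∎

**Theorem 5.3 (Main theorem).**

1. *The category $\mathcal B$ satisfies $(H_\infty)$. In particular, it has the fixed point property, and $\operatorname{colim}:\mathsf{sSet}^{\mathcal B}\to\mathsf{sSet}$ preserves weak equivalences.*
2. *For every nonzero cocomplete abelian category $\mathcal A$, the functor $\operatorname{colim}:\mathcal A^{\mathcal B}\to\mathcal A$ fails to be exact.*

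*Proof.* (1) Let $X$ be connected. By Propositions 4.2 and 4.4, there is an object $a$ with
$$H_*\big(B{\textstyle\int}X;\mathbb Z\big)\cong H_*\big(\mathcal B;\mathbb Z\mathcal B(a,-)\big)\cong H_*\big(B(a/\mathcal B);\mathbb Z\big).$$
This is the homology of a point. By Theorem 3.2, all the spaces $B\int X$ are simply connected, and so they are contractible. The remaining assertions follow from Theorem 3.2 and Proposition 3.4.

(2) Choose an object $A\ne0$ of $\mathcal A$. An embedding $c\to c'$ induces a surjection $\operatorname{At}c'\to\operatorname{At}c$, so $Mc=A^{\operatorname{At}c}$ defines a functor $M:\mathcal B\to\mathcal A$. The diagonal is a monomorphism from the constant functor $A$ into $M$. Since $\mathcal B$ is connected, its colimit is a map $e:A\to\operatorname{colim}M$. We show that $e=0$.

For $u\in c$, let $[u]:A\to Mc\to\operatorname{colim}M$ be induced by the characteristic function of the set of atoms in $u$. These maps are invariant under embeddings and additive on disjoint joins, and $[1]=e$. In the four-element algebra ordered as $0<p<q<1$, put $\alpha=[p]$ and $\beta=[q]$. Then
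$$e=\alpha+\beta.$$
Now order an eight-element algebra with $0$ first and $1$ last. An atom $x$ has $[x]=\alpha$ if $x<\neg x$, and $[x]=\beta$ otherwise. We can make this choice independently for the three atoms, so
$$e=3\alpha\qquad\text{and}\qquad e=2\alpha+\beta.$$
The first and third equations give $\alpha=0$. The second then gives $e=0$, which is not a monomorphism. ∎

Taking $\mathcal A=\mathsf{Ab}$ answers the question of Isbell and Mitchell. The calculation in (2) is an ordered version of the familiar proof that the Cantor space has no probability measure invariant under all homeomorphisms.

### 5.1. Realizing simply connected homotopy types

Theorem 3.2 forces a connected category with the fixed point property to be simply connected. We now show that there is no other restriction on its homotopy type.

**Construction 5.4 (Simplices and faces).** Let $K$ be a simply connected Kan complex. An object of $D_K$ is a finite linear order $b$, possibly empty, with a map $\Delta^b\to K$. An arrow is an increasing injection commuting with the maps to $K$. This is an ordered class: for each simplex of $K$, take a relation holding of the increasing tuples that span a face equal to that simplex.

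Let $C_K$ be the full subcategory of nonempty objects. Then $BC_K$ is the barycentric subdivision of the realization of $K$ formed without using degeneracies. Thus $BC_K\simeq|K|$ [Seg74, Appendix A].

We use the following **extension principle**. If a subcomplex $L\subseteq\Delta^V$ has the homotopy type of a graph, possibly disconnected, then every map $L\to K$ extends to $\Delta^V$. Indeed, the map is homotopic to a constant because $K$ is simply connected, and homotopies extend because $K$ is Kan.

**Lemma 5.5 (Amalgams and zigzags of simplices).** *The category $C_K$ has natural amalgams, and $D_K$ has amalgamation and zigzags.*

*Proof.* Fix $b\subseteq d$ with $b$ nonempty. For $b\subseteq c$, let $Jc$ be the standard merge of $c$ and $d$. We choose its map to $K$ by induction on $|c|$, once for each isomorphism class under $b$. This is unambiguous because the objects are rigid.

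Naturality prescribes the map on $\Delta^c$, on $\Delta^d$, and on $\Delta^{Jc'}$ for $b\subseteq c'\subsetneq c$. By induction these prescriptions are compatible, since $Jc'\cap Jc''=J(c'\cap c'')$ and $Jc'\cap c=c'$. All these faces contain a fixed vertex of $b$, so their union is contractible. The extension principle completes the inductive step.

This gives natural amalgams in $C_K$. To amalgamate over the empty object of $D_K$, apply the extension principle to two disjoint faces. Zigzags are constructed in Appendix B. ∎

**Theorem 5.6 (Realization).** *For every simply connected Kan complex $K$, the category $C_K$ has the fixed point property. For $1\le n\le\infty$, it satisfies $(H_n)$ if and only if $K$ is $n$-connected.*

*Consequently, the classifying spaces of connected categories with the fixed point property are, up to weak equivalence, exactly the simply connected spaces.*

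*Proof.* Extend a connected functor $X:C_K\to\mathsf{Set}$ to $D_K$ by setting $X(\varnothing)=\varnothing$. Proposition 4.4 gives a map $\sigma:X\to D_K(a,-)$. The kernel and cokernel of $\mathbb Z\sigma$ remain transient on restriction to $C_K$, since no arrow leaves $C_K$.

The restriction of $D_K(a,-)$ is representable if $a$ is nonempty, and terminal otherwise. By Proposition 4.2, the space $B\int X$ therefore has the homology of a point or of $K$. In both cases its first homology vanishes. Theorem 3.2 now gives the fixed point property, and shows that every such $B\int X$ is simply connected.

If $K$ is $n$-connected, the Hurewicz theorem gives $(H_n)$. The converse follows by taking $X$ terminal. The last assertion follows from $BC_K\simeq|K|$ and Theorem 3.2. ∎

## 6. Exact colimits from Ramsey theory

We turn to sufficient conditions for exactness.

**Definition 6.1 (Ramsey category).** A nonempty category $C$ is **Ramsey** if any two objects admit arrows to a common object and the following holds. For every finite $F\subseteq C(a,b)$ and every $q\ge1$, there is an object $c$ such that each $q$-colouring of $C(a,c)$ is constant on $gF$ for some $g:b\to c$.

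For finite hom-sets this is the usual Ramsey property together with joint embedding. A filtered category is Ramsey, since one can make $gF$ have at most one element.

**Theorem 6.2 (Ramsey categories have exact colimits).** *If $C$ is Ramsey, then $\operatorname{colim}:\mathsf{Ab}^C\to\mathsf{Ab}$ is exact.*

*Proof.* We use the affinization of Isbell and Mitchell. Let $\varepsilon$ denote the sum of coefficients. The category $\operatorname{aff}C$ has the objects of $C$, and its arrows $a\to b$ are the $r\in\mathbb ZC(a,b)$ with $\varepsilon(r)=1$. Every functor $C\to\mathsf{Ab}$ extends linearly to $\operatorname{aff}C$ and has the same cocones there. So it suffices to show that $\operatorname{aff}C$ is filtered.

Let $F=\{f_0,\dots,f_k\}\subseteq C(a,b)$ with $k\ge1$. We need an arrow $r$ of $\operatorname{aff}C$ with $rf_i=rf_0$ for all $i$, since such an $r$ coequalizes all affine combinations of elements of $F$. Choose $c$ as in Definition 6.1 for $q=(3k)^k$, and define
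$$\partial:\mathbb ZC(b,c)\to(\mathbb ZC(a,c))^k,\qquad\partial r=(rf_i-rf_0)_{i=1}^k.$$
Write $\varepsilon(\ker\partial)=n\mathbb Z$ with $n\ge0$. We must show that $n=1$.

Suppose not. Then there is $\theta\in\mathbb R/\mathbb Z$ with $n\theta=0$ at distance at least $1/3$ from zero. Indeed, take $\theta=1/2$ for even $n$, and $\theta=(n-1)/(2n)$ for odd $n$. The homomorphism $r\mapsto\varepsilon(r)\theta$ factors through the image of $\partial$. It extends from that image to $(\mathbb ZC(a,c))^k$, because $\mathbb R/\mathbb Z$ is divisible. We obtain functions $\psi_i:C(a,c)\to\mathbb R/\mathbb Z$ with
$$\sum_{i=1}^k\big(\psi_i(gf_i)-\psi_i(gf_0)\big)=\theta\qquad\text{for every }g:b\to c.$$

Cut the circle into $3k$ equal half-open arcs. Colour $h\in C(a,c)$ by the list of arcs containing $\psi_1(h),\dots,\psi_k(h)$. For some $g$, this colouring is constant on $gF$. Each summand is then at distance less than $1/(3k)$ from zero, contradicting the choice of $\theta$. ∎

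**Example 6.3 (Isbell's theorem).** The finite Ramsey theorem says that $\Delta_{\mathrm{inj}}$ is Ramsey, so we recover the theorem of [Isb74]. This category is not filtered, since it has distinct parallel arrows and all its arrows are monic. Finite linearly ordered graphs form another Ramsey category [NR77], and hence another nonfiltered category with exact colimits.

### 6.1. Invariant measures

Many categories that are not Ramsey become so when each object is given one of finitely many extra structures. For these we can characterize exactness.

**Definition 6.4 (Expansions and measures).** Let $E:C^{\mathrm{op}}\to\mathsf{Set}$ take finite nonempty values. Let $C_E$ have objects $(c,e)$ with $e\in Ec$, and an arrow $(b,f^*e)\to(c,e)$ for each $f:b\to c$. We call $E$ a **finite Ramsey expansion** if $C_E$ is Ramsey.

For a commutative ring $R$, an **$R$-valued measure** on $E$ is a family of functions $\mu_c:Ec\to R$, each of total sum $1$, such that
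$$\mu_b(e)=\sum_{f^*e'=e}\mu_c(e')\qquad\text{for all }f:b\to c\text{ and }e\in Eb.$$

**Theorem 6.5 (Exactness by measures).** *Suppose that $C$ has a finite Ramsey expansion $E$. Then $C$ has exact colimits if and only if $E$ carries an $\mathbb F_p$-valued measure for every prime $p$.*

*Proof.* The category $C$ is connected, because $C_E$ is. Put $L=\operatorname{colim}_c\mathbb Z^{Ec}$, and let $u\in L$ be the common class of the constant functions $1$. An $R$-valued measure is the same as an additive map $L\to R$ sending $u$ to $1$.

Suppose that $C$ has exact colimits. The inclusions of constants $\mathbb F_p\to\mathbb F_p^{Ec}$ then induce an injection $\mathbb F_p\to L/pL$. Any linear retraction of it gives a measure.

Conversely, suppose that the measures exist. Then $u\notin pL$ for every $p$. An element of finite order is divisible by every prime not dividing that order, so $u$ has infinite order. Hence there is also a $\mathbb Q$-valued measure.

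Let $R$ be a prime field and $\mu$ an $R$-valued measure. Write $\pi:C_E\to C$ for the projection. For $M:C\to\mathsf{Mod}_R$, the canonical map $\operatorname{colim}M\pi\to\operatorname{colim}M$ has the section
$$[c,m]\longmapsto\sum_{e\in Ec}\mu_c(e)\,[(c,e),m].$$
This is well defined by the compatibility of the $\mu_c$, and it is natural in $M$. By Theorem 6.2, the colimit functor on such $M$ is a retract of an exact functor, and so is exact.

Consider the class of functors $M:C\to\mathsf{Ab}$ with $H_n(C;M)=0$ for all $n>0$. It contains the functors valued in vector spaces over a prime field, and is closed under extensions and filtered colimits. Thus it contains all functors valued in torsion groups. It contains those valued in torsion-free groups by the long exact sequence of
$$0\to M\to M\otimes\mathbb Q\to M\otimes(\mathbb Q/\mathbb Z)\to0.$$
Every functor is an extension of functors of these two kinds, which finishes the proof. ∎

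**Proposition 6.6 (Ordered posets).** *Let $\mathcal P$ be the class of finite sets with a strict partial order $\sqsubset$ and an unrelated linear order $<$. Then $\mathcal P$ has exact colimits but is not Ramsey.*

*Proof.* Let $Ec$ be the set of linear extensions of $\sqsubset$ on $c$. Sokić proved that finite posets with a linear extension and a further arbitrary linear order have the Ramsey property [Sok10]; see also [DM17, Theorem 1.1(c)]. Disjoint unions give joint embedding. So $E$ is a finite Ramsey expansion, and it suffices to construct a $\mathbb Z$-valued measure. We use Euler characteristic signs, as in the measure on the ordered line of Harman and Snowden [HS22].

Call an ordered partition $(B_1,\dots,B_k)$ of $c$ into nonempty blocks *admissible* if $x\sqsubset y$ implies that $x$ lies in a strictly earlier block than $y$. Give it the sign $(-1)^{|c|-k}$. Listing the blocks in turn, each ordered by $<$, produces a linear extension. Let $\mu_c(e)$ be the sum of the signs of the admissible partitions producing $e$.

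Fix $x\in c$ and an admissible partition $(B_1,\dots,B_k)$ of $c\setminus\{x\}$. Let $i$ index the last block with an element $\sqsubset$-below $x$, or be $0$ if there is none. Let $j$ index the first block with an element above $x$, or be $k+1$ if there is none. Transitivity gives $i<j$.

We may insert $x$ as a new block in $j-i$ ways, preserving the sign, or into an existing block in $j-i-1$ ways, reversing it. The total is the original sign. Deleting $x$ commutes with passing to the linear extension, so $\mu$ is compatible with one-point inclusions, and hence with all embeddings. Restriction to the empty poset shows that each total sum is $1$. Theorem 6.5 now applies.

The failure of the Ramsey property is known [Fou97, Sok10]; here is a short proof. Let $a$ consist of two incomparable points. Let $b$ have points $x<z<y<y'<z'<x'$, with $x\sqsubset y$ and $x'\sqsubset y'$ as its only comparabilities. Given any $c$, choose a linear extension $\prec$, and colour each copy of $a$ according to whether $\prec$ agrees with $<$ on it. A monochromatic copy of $b$ would have $y'\prec z'\prec x'$ or $y\prec z\prec x$. Both are impossible. ∎

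**Corollary 6.7 (The hierarchy is strict).** *For small categories,*
$$\text{filtered}\Rightarrow\text{Ramsey}\Rightarrow\text{exact colimits}\Rightarrow(H_\infty)\Rightarrow\cdots\Rightarrow(H_2)\Rightarrow(H_1)\Leftrightarrow\text{fixed point property}.$$
*No one-way implication can be reversed, even for connected categories with finite hom-sets.*

*Proof.* The nontrivial implications are Theorem 6.2, Corollary 3.3, and Theorem 3.2. The categories $\Delta_{\mathrm{inj}}$, $\mathcal P$, and $\mathcal B$ show in turn that the first three are strict. If $K$ is the singular complex of $S^{n+1}$ with $n\ge1$, then $C_K$ satisfies $(H_n)$ but not $(H_{n+1})$ by Theorem 5.6. ∎

## Appendix A. Zigzags of ordered Boolean algebras

In both appendices, we fix substructures $a,a'\subseteq b$ and embeddings $f,g:b\to c$ agreeing on $z=a\cap a'$. Put $a_i=a$ for even $i$ and $a_i=a'$ for odd $i$. We keep track of linear orders by rational labels, starting from a strictly increasing map $\ell:c\to\mathbb Q$.

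**Lemma A.1 (Interpolation of labels).** *For all sufficiently large $N$, there are strictly increasing maps $\lambda_0,\dots,\lambda_N:b\to\mathbb Q$ such that $\lambda_0=\ell f$, $\lambda_N=\ell g$, and $\lambda_i$ agrees with $\lambda_{i+1}$ on $a_i$.*

*Proof.* Pass from $\ell f$ to the pointwise maximum of $\ell f$ and $\ell g$ by changing one value at a time, from the largest element of $b$ downward. Every intermediate map is strictly increasing. Do the same starting from $\ell g$, reverse that sequence, and concatenate.

Values on $z$ never change. An element outside $z$ lies outside one of any two consecutive $a_i$. Inserting repetitions therefore gives the required pattern of agreement, and further repetitions at the end give any larger length. ∎

*Proof of the zigzag assertion of Lemma 5.2.* Identify $b$ and $c$ with the power sets of $S=\operatorname{At}b$ and $T=\operatorname{At}c$. Then $f$ and $g$ are inverse image along surjections $F,G:T\to S$. Since they agree on $z$, the points $Ft$ and $Gt$ lie in the same atom of $z$ for every $t$.

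A *walk* on an integer interval $[i,j]$ is a sequence $s_i,\dots,s_j$ in $S$ such that $s_k$ and $s_{k+1}$ lie in the same atom of $a_k$ for $i\le k<j$. The atoms of $z$ are the classes of the equivalence relation generated by the partitions of $S$ into atoms of $a$ and of $a'$. So a walk stays in one atom of $z$. Conversely, any two points of an atom of $z$ are joined by a walk on any interval of length at least $m=2|S|$, since a walk may pause.

Choose $N\ge3m$ as in Lemma A.1, and let
$$W=\{(t,s):t\in T,\ s\text{ a walk on }[0,N]\text{ from }Ft\text{ to }Gt\}.$$
Let $d$ be the power set of $W$. Define Boolean homomorphisms $h:c\to d$ and $f_i:b\to d$ by
$$h(w)=\{(t,s):t\in w\},\qquad f_i(u)=\{(t,s):s_i\in u\}.$$
Then $f_0=hf$, $f_N=hg$, and $f_i$ agrees with $f_{i+1}$ on $a_i$. It remains to order $d$ so that these maps are strictly increasing. We need one observation.

> $(\ast)$ If $i\ge m$ or $j\le N-m$, then every walk on $[i,j]\subseteq[0,N]$ is the restriction of a walk occurring in $W$.

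For $j\le N-m$, choose $t$ with $Ft=s_i$, extend the walk constantly back to time $0$, and join $s_j$ to $Gt$ on $[j,N]$. The other case is symmetric.

We claim that the labels
$$h(w)\longmapsto\ell(w),\qquad f_i(u)\longmapsto\lambda_i(u)$$
are consistent. There are three kinds of coincidence to check.

1. *Suppose $f_i(u)=f_j(v)$, where $i\le j$ and either $i\ge m$ or $j\le N-m$.* Applying $(\ast)$ to constant walks gives $u=v$. For $i\le k<j$, apply it to the walks that move only from time $k$ to time $k+1$. This shows that $u$ is a union of atoms of $a_k$, so $u\in a_k$. Hence $\lambda_i(u)=\lambda_j(v)$.

2. *Suppose $f_i(u)=h(w)$.* If $i\le N-m$, every $t$ occurs in some $(t,s)\in W$ with $s_i=Ft$. Thus $w=f(u)$ and $f_i(u)=f_0(u)$. Case 1 gives $\lambda_i(u)=\lambda_0(u)=\ell(w)$. Otherwise $i\ge m$, and the same argument applies with $G$, $g$, and $f_N$.

3. *Suppose $f_i(u)=f_j(v)$, where $i<m$ and $j>N-m$.* Then $j-i>m$. For each $(t,s)\in W$, there is therefore $(t,s')\in W$ with $s'_i=s_i$ and $s'_j=Gt$. It follows that $s_i\in u$ if and only if $Gt\in v$. So both sets equal $h(g(v))$, and case 2 gives $\lambda_i(u)=\ell(g(v))=\lambda_j(v)$.

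Label the remaining elements of $d$ arbitrarily, and order $d$ by its labels, breaking ties arbitrarily. The maps $h$ and $f_i$ are strictly increasing, because $\ell$ and the $\lambda_i$ are. In particular they are injective, and $0<1$ in $d$. They form the required zigzag in $\mathcal B$. ∎

## Appendix B. Zigzags of simplices

*Proof of the zigzag assertion of Lemma 5.5.* Choose $N\ge4$ as in Lemma A.1. Let $V$ be the quotient of $c\sqcup(b\times\{0,\dots,N\})$ by the relations
$$(u,0)\sim f(u),\qquad(u,N)\sim g(u),\qquad(u,i)\sim(u,i+1)\ \text{ when }u\in a_i.$$
The labels $\ell$ and $\lambda_i$ descend to $V$. Order $V$ by these labels, breaking ties arbitrarily. The canonical maps $h:c\to V$ and $f_i:b\to V$ are strictly increasing, and they satisfy the equations of a zigzag. We identify $c$ with its image.

We must find a map $\Delta^V\to K$ restricting to the given maps on $\Delta^c$ and on the faces spanned by the sets $B_i=f_i(b)$. The sets $B_0$ and $B_N$ lie in $c$ and already carry the correct maps. Starting from $\Delta^c$, we attach the faces spanned by $B_1,\dots,B_{N-1}$ in turn. Note that for $u\notin z$, the third relation links $(u,i)$ to at most one of $(u,i-1)$ and $(u,i+1)$.

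For $1\le i\le N-2$, the vertices of $B_i$ already present are therefore exactly those of $f_i(a_{i-1})=f_{i-1}(a_{i-1})$. So the new face meets the preceding complex in a single face, possibly empty, and the maps to $K$ agree there.

For $i=N-1$, the vertices already present are those of $f_{N-1}(a_{N-2})$ and $f_{N-1}(a_{N-1})$. A vertex of $f_{N-1}(a_{N-2}\setminus z)$ belongs to $B_{N-2}$, but not to $c$ or to any earlier $B_j$. A vertex of $f_{N-1}(a_{N-1}\setminus z)$ belongs to $c$ but not to $B_{N-2}$, because $B_{N-2}\cap c=f(z)$. Thus no simplex of the preceding complex contains vertices of both kinds.

The last face therefore meets the preceding complex in the union of the two faces spanned by $f_{N-1}(a)$ and $f_{N-1}(a')$. The maps to $K$ agree on each of these, and their union has contractible components.

At every step we have attached a simplex along a subcomplex with contractible components. The resulting complex thus has the homotopy type of a graph, and it carries a map to $K$ with the required restrictions. The extension principle extends this map to $\Delta^V$, which completes the zigzag. ∎
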